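\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Data}{\mathcal{D}_n}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exact Minimax Adaptation for Finite-Rank\\ Mat\'ern Gaussian Processes}
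\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-element and grid-interpolation versions of the Mat\'ern Gaussian process (GP) make Bayesian regression feasible for large samples. For the finite-element prior based on a stochastic partial differential equation (SPDE) of order $\beta$, Kim, Bhattacharya and Pati obtained the minimax rate up to logarithms for smoothness $\alpha<\beta-d/2$, using a bandwidth that depends on $\alpha$. They left adaptation over the bandwidth open. We show that one prior on the bandwidth and the resolution, depending on neither $\alpha$ nor the sample size $n$, gives the rate $n^{-\alpha/(2\alpha+d)}$ with no logarithmic factor, for all $0<\alpha\le\beta$ and every fixed design. With a prior on $\beta$ as well, this holds for all $\alpha>0$. The results also cover grid interpolation of a Mat\'ern GP and the exact Mat\'ern GP. Matching lower bounds show that for the SPDE prior the range $\alpha\le\beta$ is sharp when $\beta\ge2$, and that the boundary conditions on the true function cannot be dropped unless the mesh extends beyond the data. The main tool is an inequality, valid for all designs, that bounds the effective dimension of a Mat\'ern prior by its distinguishability from pure noise.
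\end{abstract}

\section{Introduction}

Regression with a Gaussian process (GP) prior requires the factorization of an $n\times n$ covariance matrix, and for large $n$ the prior is usually replaced by a cheaper one. A common replacement is an expansion in hat functions on a grid of resolution $N$, with dependent Gaussian coefficients. The coefficients may come from a finite-element discretization of a stochastic partial differential equation (SPDE) \citep{lindgren2011,sanz2022}, or they may be the values of a parent GP on the grid \citep{maatouk2017}. The second construction is called GP interpolation (GPI).

\citet{kim2025} studied both constructions with a prior on $N$. Let $\beta$ be the order of the SPDE, $\nu=\beta-d/2$ the Mat\'ern smoothness, $\kappa$ the inverse bandwidth and $\alpha$ the smoothness of the true function. Their Theorem 3.3 gives the SPDE posterior the rate $n^{-\alpha/(2\alpha+d)}(\log n)^C$ when $\alpha<\nu$ and $\kappa$ is a prescribed function of $n$ and $\alpha$. Their Theorem 3.4 gives this rate adaptively, again with a logarithmic factor, for GPI with a squared-exponential parent, building on \citet{vdv2009}. They ask whether the SPDE prior can adapt over both $N$ and $\kappa$, and they raise the question of a prior on $\beta$.

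Several rates without logarithms are known for related priors. \citet{fang2025} prove adaptation of the exact Mat\'ern GP with random bandwidth, for smoothness at most $\nu$. \citet{szabo2025} prove it for exact and spatially distributed Mat\'ern GPs when $d=1$ and $1/2<\alpha\le\nu$, with a hyperprior that depends on $n$. \citet{szabozhu} treat hierarchically rescaled Vecchia approximations of fixed Mat\'ern smoothness under a norming condition on the design, and \citet{kassi2026} treat banded approximations with oracle scaling. For Gaussian series priors, \citet{szabo2013} and \citet{rousseau2017} analyze the marginal likelihood directly. They show that a data-driven scale adapts up to $d/2$ beyond the prior smoothness, and no further (with $d=1$). Exact adaptation over all smoothness levels is known for specially built block priors \citep{gao2016}.

The obstacle for a Mat\'ern prior is its effective dimension, which can be as large as $(n\kappa^{2\nu})^{d/(2\beta)}$. For a target rate $\epsilon_n$, a gamma-type hyperprior excludes only $\kappa^d\gg n\epsilon_n^2$. The remaining values of $\kappa$ include some whose effective dimension exceeds $n\epsilon_n^2$ by a power of $n$, so the usual entropy condition is unavailable. One can penalize these values through the hyperprior, or show that the likelihood rejects them. The second route needs lower bounds on the spectrum of the covariance matrix at the design points, and for an irregular design this spectrum is not explicit.

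In this article we show that the likelihood does reject them, for every design. This gives an oracle inequality (Theorem~\ref{thm:oracle}) with three consequences.
\begin{enumerate}
\item For fixed $\beta$, a fixed prior on $(\kappa,N)$ attains $n^{-\alpha/(2\alpha+d)}$ for all $0<\alpha\le\beta$ (Theorem~\ref{thm:fixed}). Compared with the SPDE theorem of \citet{kim2025}, this removes the oracle bandwidth and the logarithm, and it enlarges the range of $\alpha$.
\item A fixed prior on $(\beta,\kappa,N)$ attains this rate for all $\alpha>0$ (Theorem~\ref{thm:all}).
\item For the SPDE prior, neither the range in the first result nor the boundary conditions on the true function can be dispensed with (Theorem~\ref{thm:lower}).
\end{enumerate}
The first two results hold for the SPDE prior, for GPI with a Mat\'ern parent, and for the parent processes themselves. To our knowledge they are new even for the exact Mat\'ern GP with a general design.

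The key inequality, Proposition~\ref{prop:key}, combines the adaptive dyadic partitions of \citet{birman1967} with the maximin ordering used for kernel matrices by \citet{schafer2021}. Bounds on the largest effective dimension over all designs are given by \citet{janz2026}. What we need is different, namely a comparison of two spectral quantities at the same design. Discarding hyperparameters by their marginal likelihood follows \citet{rousseau2017}, and our lower bounds use the prior-mass method of \citet{castillo2008}.

Section~\ref{sec:priors} defines the priors, Section~\ref{sec:theory} states the results, and Section~\ref{sec:disc} discusses what remains open. All proofs are in the appendices.

\section{Finite rank approximation of Mat\'ern processes}\label{sec:priors}

We observe $\Data=\{(x_i,y_i)\}_{i=1}^n$, $n\ge2$, from the model
\[
y_i=f(x_i)+\varepsilon_i,\qquad \varepsilon_i\overset{iid}{\sim}N(0,\sigma^2),
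\]
with $\sigma$ known. The design points $x_i\in[0,1]^d$ are fixed and arbitrary, and may repeat. The true function is $f^*$, and $\|h\|_n^2=n^{-1}\sum_ih(x_i)^2$. For vectors, $|\cdot|$ is the Euclidean norm and $|\cdot|_\infty$ the maximum norm.

Let $\cJ_N=\{0,\dots,N\}^d$, let $\Psi_j(x)=\prod_{r=1}^d(1-|Nx_r-j_r|)^+$ be the hat basis, and put $\cI_Ng=\sum_{j\in\cJ_N}g(j/N)\Psi_j$. The value $\cI_Ng(x)$ is a convex combination of values of $g$ at nodes $z$ with $|z-x|_\infty\le1/N$. Both priors have the form $f=\cI_Ng$ for a centered GP $g$, and they are indexed by $\theta=(\beta,\kappa,N)$. Here $\kappa>0$ and $\beta$ is an integer with $\beta\ge\beta_0:=\lfloor d/2\rfloor+1$. We write
\[
\nu=\beta-d/2,\qquad \nu_0=\beta_0-d/2\in\{\tfrac12,1\},\qquad \tau=\kappa^\nu .
\]
Thus $\tau$ is the noise amplitude in the SPDE $(\kappa^2-\Delta)^{\beta/2}f=\tau W$. We also allow $N=\infty$, with $\cI_\infty$ the identity, which gives the parent GP.

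\subsection{The finite element prior}

In one dimension, the lumped mass matrix is $\sC_1=(2N)^{-1}\mathrm{diag}(1,2,\dots,2,1)$ and the stiffness matrix is given by $w^\top\sG_1w=N\sum_{j=1}^N(w_j-w_{j-1})^2$. Set $\sC=\sC_1^{\otimes d}$ and $\sG=\sum_{r=1}^d\sC_1^{\otimes(r-1)}\otimes\sG_1\otimes\sC_1^{\otimes(d-r)}$. The \emph{SPDE prior} of \citet{kim2025} is
\[
f=\sum_{j\in\cJ_N}w_j\Psi_j,\qquad w\sim N(0,\sQ^{-1}),\qquad \sQ=\tau^{-2}\sC(\kappa^2I+\sC^{-1}\sG)^\beta .
\]
Let $e_0=1$, $e_l(t)=\sqrt2\cos(\pi lt)$ for $l\ge1$, and $e_k(x)=\prod_re_{k_r}(x_r)$. By Lemmas B.3--B.5 of \citet{kim2025}, the nodal vectors $v_k=(e_k(j/N))_j$, $k\in\cJ_N$, are $\sC$-orthogonal. The constants $\gamma_k=v_k^\top\sC v_k$ lie in $[1,2^d]$ and equal one when $|k|_\infty<N$. Moreover $\sG v_k=\mu_k\sC v_k$, where
\[
\mu_k=\sum_{r=1}^d4N^2\sin^2\Big(\frac{\pi k_r}{2N}\Big)\in\big[4|k|^2,\pi^2|k|^2\big].
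\]
Hence $f=\cI_Ng$ in distribution, where, for independent standard normal $Z_k$,
\begin{equation}\label{eq:series}
g=\sum_{k\in\cJ_N}(\gamma_k\lambda_k)^{-1/2}Z_ke_k,\qquad \lambda_k=\tau^{-2}(\kappa^2+\mu_k)^\beta .
\end{equation}
For $N=\infty$ the sum runs over $\bbN_0^d$, with $\gamma_k=1$ and $\mu_k=\pi^2|k|^2$.

\subsection{The interpolation prior}

In this article the \emph{GPI prior} is $f=\cI_Ng$, where $g$ is the stationary Mat\'ern GP on $\bbR^d$ with
\begin{equation}\label{eq:matern}
\bbE\,g(x)g(x')=\int e^{i\omega^\top(x-x')}\,\Gamma(d\omega),\qquad \Gamma(d\omega)=(2\pi)^{-d}\tau^2(\kappa^2+|\omega|^2)^{-\beta}\,d\omega .
\end{equation}
Its variance does not depend on $\kappa$ and is bounded uniformly in $\beta$.

For either construction, $\pi$ denotes a hyperprior on $\theta$, $\Pi$ the joint prior on $(\theta,f)$, and $\Pi(\cdot\mid\Data)$ the posterior. The reproducing kernel Hilbert space (RKHS) of $f$ given $\theta$ is $\bbH_\theta$.

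\section{Theoretical properties}\label{sec:theory}

\subsection{Effective dimension and distinguishability}

Boldface denotes the scaled vector of values at the design, so that $\vf=\sigma^{-1}(f(x_i))_{i\le n}$. Let $K_\theta$ be the prior covariance matrix of $\vf$ given $\theta$. For a positive semidefinite matrix $K$ with eigenvalues $s_i$, define
\[
T(K)=\sum_i\frac{s_i}{1+s_i},\qquad D(K)=\sum_i\log(1+s_i),\qquad H(K)=\sum_i\log\frac{1+s_i/2}{\sqrt{1+s_i}} .
\]
All three are nondecreasing in the order $\preceq$ of positive semidefinite matrices. The effective dimension $T(K)$ is the trace of the posterior covariance. The Hellinger affinity between $N(0,I)$ and $N(0,I+K)$ is $e^{-H(K)/2}$.

A small eigenvalue $s$ contributes about $s$ to $T$ but only about $s^2/8$ to $H$. A general Gaussian prior can therefore have a widely spread posterior and still be hard to tell from noise. This does not happen for Mat\'ern priors.

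\begin{proposition}\label{prop:key}
For the GPI prior with any $\kappa$ and $N$, and for the SPDE prior with $\kappa\le N$,
\[
T(K_\theta)\le C\{1+H(K_\theta)\},
\]
where $C$ depends only on $d$, $\beta$ and $\sigma$. In particular, $C$ does not depend on $n$ or on the design.
\end{proposition}

Some restriction on $\kappa/N$ is needed for the SPDE prior. Take the mesh nodes as the design and $(N/\kappa)^d=n^{-1/2}$. Then all eigenvalues of $K_\theta$ are of order $n^{-1/2}$, so $T\asymp\sqrt n$ while $H$ stays bounded.

\subsection{An oracle inequality}

For $u\ge1$ let
\begin{equation}\label{eq:F}
\begin{split}
B_\theta(u)&=u\,\vf^{*\top}(I+uK_\theta)^{-1}\vf^*=\min_{h\in\bbH_\theta}\big\{un\sigma^{-2}\|f^*-h\|_n^2+\|h\|_{\bbH_\theta}^2\big\},\\
F_\theta(u)&=D(uK_\theta)+B_\theta(u).
\end{split}
\end{equation}
The second expression for $B_\theta$ is the usual ridge regression identity. The quantity $F_\theta=F_\theta(1)$ plays the role of the concentration function.

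\begin{theorem}[Oracle inequality]\label{thm:oracle}
Consider either prior, any design and any $f^*$. Let $m\ge4\log n$ and $\delta\in(0,1]$, and suppose that
\begin{itemize}
\item[(T1)] $\bbE_\pi(\tau^\delta+\tau^{-\delta}+\beta^\delta)\le e^m$;
\item[(T2)] in the SPDE case, $\bbE_\pi\exp(\delta N^d1_{\{\kappa>N\}})\le e^m$;
\item[(T3)] either $\beta\le\bar\beta$ almost surely, or $\bbE_\pi\exp(\tau^\delta)\le e^m$ and $m\ge n^\delta$.
\end{itemize}
If
\begin{equation}\label{eq:mass}
\pi(\theta:F_\theta\le m)\ge e^{-m},
\end{equation}
then, for a constant $M_0$ depending only on $d,\sigma,\delta$ and, where it applies, $\bar\beta$,
\begin{align*}
\bbE_{f^*}\Pi\big(\|f-f^*\|_n^2>M_0m/n\mid\Data\big)&\le M_0e^{-m/2},\\
\bbE_{f^*}\int\|f-f^*\|_n^2\,d\Pi(f\mid\Data)&\le M_0(1+\|f^*\|_n^2)\,m/n .
\end{align*}
\end{theorem}

For a hyperprior that does not change with $n$, the bounds $e^m$ only ask that the expectations be finite. The rate is then governed by the prior mass condition \eqref{eq:mass} alone, as it is for fractional posteriors \citep{bhattacharya2019}. No upper bound on the tail of $N$ is required.

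\subsection{Adaptation over the bandwidth and the resolution}

We use the usual H\"older norm of order $\alpha$. It bounds the derivatives up to order $\underline\alpha$, the largest integer strictly below $\alpha$, and the $(\alpha-\underline\alpha)$-H\"older constants of those of order $\underline\alpha$. For the GPI prior, $\cF^\alpha(R)$ is the ball of radius $R$ in $C^\alpha[0,1]^d$. For the SPDE prior, $\cF^\alpha(R)$ is the set of functions whose even $2$-periodic extension has H\"older norm at most $R$. This encodes the Neumann boundary conditions.

We also cover the Neumann--Besov class of \citet{kim2025}. Fix an even cutoff $0\le S\le1$ that equals one on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$, and let $\tilde S_jf=\sum_kS(2^{-j}\pi|k|)\langle f,e_k\rangle e_k$. Define
\[
B^\alpha_{\infty,\infty}(R)=\Big\{f:\|f\|_\infty+\sup_{j\ge1}2^{\alpha j}\|\tilde S_jf-f\|_\infty\le R\Big\}.
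\]

We say that the posterior \emph{attains the rate} $\epsilon_n$ on a class if there is a constant $M_0$ such that, for all large $n$, all designs and all $f^*$ in the class,
\[
\bbE_{f^*}\int\|f-f^*\|_n^2\,d\Pi(f\mid\Data)\le M_0\epsilon_n^2,\qquad
\bbE_{f^*}\Pi\big(\|f-f^*\|_n>M_0\epsilon_n\mid\Data\big)\le M_0e^{-n\epsilon_n^2/2}.
\]
For regular designs, $n^{-\alpha/(2\alpha+d)}$ is the minimax rate over these classes \citep{tsybakov2009}.

\begin{theorem}[Adaptation for a fixed order]\label{thm:fixed}
Fix $\beta\ge\beta_0$. Let $P_1$ and $P_2$ be priors on $\kappa$ and $N$ such that, for positive constants $c_1,c_2,c_3,\delta$ and all $t>0$ and $x\ge1$,
\begin{gather}
P_1([t/2,t])\ge c_1\exp\big[-c_2\{t^d\log^{c_3}(e+t)+t^{-2\nu}\}\big],\qquad \int(\kappa^\delta+\kappa^{-\delta})\,dP_1<\infty,\label{eq:P1}\\
P_2(N\ge x)\ge c_1\exp\big(-c_2x^{2d/(\beta\vee2)}\big).\label{eq:P2}
\end{gather}
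Let $\pi=P_1\otimes P_2$. In the SPDE case, either assume that $\int e^{\delta\kappa^d}dP_1<\infty$, or condition $\pi$ on $\{\kappa\le N\}$. Then, for every $0<\alpha\le\beta$ and $R>0$, the posterior attains the rate $n^{-\alpha/(2\alpha+d)}$ on $\cF^\alpha(R)$. In the SPDE case it also attains this rate on $B^\alpha_{\infty,\infty}(R)$ for every $\alpha<\beta$.

For a given $\alpha$, the same conclusions hold if $P_1$ is replaced by the point mass at $\kappa_n=n^{(\nu-\alpha)/\{\nu(2\alpha+d)\}}$.
\end{theorem}

The last statement contains Theorem 3.3 of \citet{kim2025} with the logarithm removed, because \eqref{eq:P2} is weaker than their condition $\log P_2(N\ge x)\gtrsim-(\log x)^{K}$. Condition \eqref{eq:P1} holds for a gamma prior on $\kappa^d$. It also holds for log-normal, half-Cauchy and horseshoe priors on $\kappa$, and for the exponential prior on $\kappa^{d/2}$ proposed by \citet{fuglstad2019}. The additional range $\nu<\alpha\le\beta$ is reached through values of $\kappa$ that tend to zero.

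When $\beta\le2$, one may take $P_2(N=j)\propto e^{-j^d}$. By \eqref{eq:remove} below, the posterior then concentrates on meshes with $O(n^{d/(2\alpha+d)})$ nodes.

\subsection{Adaptation to every smoothness level}

When $\beta$ is random, we place the scale prior on the amplitude $\tau$ and set $\kappa=\tau^{1/\nu}$. Each precision matrix $\sQ$ is still sparse, since $\beta$ is an integer.

\begin{theorem}[Full adaptation]\label{thm:all}
Consider either prior, with $\beta$, $\tau$ and $N$ independent under $\pi$. Suppose that, for positive constants $c_1,c_2,\delta$:
\begin{itemize}
\item[(i)] $\pi(\beta=j)>0$ for all $j\ge\beta_0$, and $\bbE_\pi\beta^\delta<\infty$;
\item[(ii)] $\pi(t/2\le\tau\le t)\ge c_1\exp\{-c_2(t^{d/\nu_0}+t^{-2})\}$ for $t>0$, and $\bbE_\pi\{\exp(\delta\tau^{d/\nu_0})+\tau^{-\delta}\}<\infty$;
\item[(iii)] for every $\eta>0$, $\pi(N\ge x)\ge\exp(-x^\eta)$ for all large $x$.
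\end{itemize}
Then, for every $\alpha>0$ and $R>0$, the posterior attains the rate $n^{-\alpha/(2\alpha+d)}$ on $\cF^\alpha(R)$, and in the SPDE case also on $B^\alpha_{\infty,\infty}(R)$.
\end{theorem}

One hyperprior that meets these conditions is
\begin{equation}\label{eq:default}
\beta-\beta_0\sim\mathrm{Poisson}(1),\qquad \tau^{d/\nu_0}\sim\mathrm{Exp}(1),\qquad \pi(N=j)\propto j^{-2}.
\end{equation}
For $d\le2$ the prior on the amplitude is simply $\tau^2\sim\mathrm{Exp}(1)$. In the GPI case, the theorem covers the classes in Theorem 3.4 of \citet{kim2025} with no logarithm, using Mat\'ern parents in place of the squared-exponential one.

In practice the SPDE mesh is often extended beyond the data \citep{khristenko2019}. This removes the boundary conditions.

\begin{corollary}\label{cor:pad}
Fix $a>0$ and consider only designs in $[a,1-a]^d$. Then Theorems~\ref{thm:fixed} and~\ref{thm:all} hold for the SPDE prior with $\cF^\alpha(R)$ replaced by the ball of radius $R$ in $C^\alpha[0,1]^d$.
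\end{corollary}

\subsection{Limits of the SPDE approach}

The next theorem gives the exact rate at two analytic functions.

\begin{theorem}[Lower bounds]\label{thm:lower}
Consider the SPDE prior and the design $\{(i-\frac12)/q:1\le i\le q\}^d$, so that $n=q^d$. In each case below there are constants $0<c<C$ such that
\[
\bbE_{f^*}\Pi\big(c\epsilon_n\le\|f-f^*\|_n\le C\epsilon_n\mid\Data\big)\to1 .
\]
\begin{itemize}
\item[(a)] The hyperprior is as in the first part of Theorem~\ref{thm:fixed} with $\beta\ge2$, $f^*(x)=\cos(\pi x_1)$, and $\epsilon_n=n^{-\beta/(2\beta+d)}$.
\item[(b)] The hyperprior is as in the first part of Theorem~\ref{thm:fixed} or as in Theorem~\ref{thm:all}, and for some $\beta'$ and $c_4$ it satisfies
\[
\pi(\beta=\beta',\ L/4\le\kappa\le L\le N\le2L)\ge\exp(-c_4L^d\log L)\quad\text{for all large }L .
\]
Further, $f^*(x)=x_1^2$ and $\epsilon_n=(\log n/n)^{2/(4+d)}$.
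\end{itemize}
\end{theorem}

The function in (a) belongs to $\cF^\alpha(R)$ for every $\alpha$ and suitable $R$. Hence for $\beta\ge2$ the conclusion of Theorem~\ref{thm:fixed} holds if and only if $\alpha\le\beta$. This is the finite-element counterpart of the saturation found by \citet{szabo2013}. Part (b) applies to \eqref{eq:default}, with $\beta'=\beta_0$. It shows that Corollary~\ref{cor:pad} fails for every $\alpha\ge2$ if the design reaches the boundary, even with a prior on $\beta$.

\section{Discussion}\label{sec:disc}

We have shown that the SPDE prior adapts at the exact minimax rate under hyperpriors that do not depend on $n$. With a fixed order it adapts up to smoothness $\beta$, and with a random order it adapts to all smoothness levels. This answers the question of \citet{kim2025}. No regularity of the design is needed, because Proposition~\ref{prop:key} compares the spread of the posterior with the marginal likelihood at the observed design.

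\textbf{Extensions and open problems.}

\textit{Uniformity in the order.} The constant in Proposition~\ref{prop:key} depends on $\beta$, which is the reason for condition (T3). We do not know whether it can be chosen independently of $\beta$.

\textit{Other kernels and losses.} We have not sharpened the logarithmic factor for the squared-exponential parent itself. Our results concern the empirical norm with $\sigma$ known. They do not address the supremum norm or the coverage of credible sets.

\appendix

\section{Auxiliary results}\label{app:aux}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$, $\sigma$ and $\beta$, and they may change from line to line. By \eqref{eq:Nlimit} below, $K_{\beta,\kappa,N}\to K_{\beta,\kappa,\infty}$ as $N\to\infty$. Our bounds on $T$, $D$, $H$ and $F_\theta$ are uniform in $N$, so it suffices to prove them for finite $N$.

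For a cube $Q$, write $\ell_Q$ for its side length, $z_Q$ for its center and $n_Q$ for the number of design points in it. Cubes in a partition are half-open, except at the boundary of $[0,1]^d$. We repeatedly use the following consequence of \eqref{eq:series}:
\begin{equation}\label{eq:lam}
\lambda_0=\kappa^d,\qquad \lambda_k^{-1}\le\tau^2|k|^{-2p}\quad(k\ne0,\ p\le\beta).
\end{equation}

\begin{lemma}[Upper bounds on the effective dimension]\label{lem:part}
Let $p$ be an integer with $\beta_0\le p\le\beta$. Put $\zeta=\tau^2$ if $p=\beta$, and $\zeta=1+\tau^2$ otherwise. For either prior, any $t>0$ and any partition of $[0,1]^d$ into cubes,
\begin{equation}\label{eq:part}
T(tK_\theta)\le C_p\,\#\{Q:n_Q>0\}+C_p\,t\zeta\sum_{Q:\ \ell_Q>1/N}n_Q\ell_Q^{2p-d},
\end{equation}
where $C_p$ depends only on $p,d,\sigma$. Consequently,
\begin{align}
T(tK_\theta)&\le C_p\{1+(tn\zeta)^{d/(2p)}\},\label{eq:Tmax}\\
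D(K_\theta)&\le C\{(n\tau^2)^{d/(2\beta)}+\log n+|\log\tau|\}.\label{eq:Dmax}
\end{align}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto a subspace $W\subset\bbR^n$. The matrix $tK_\theta(I+tK_\theta)^{-1}$ is bounded above by both $I$ and $tK_\theta$. Therefore
\[
T(tK_\theta)\le\dim W+t\tr\{(I-P)K_\theta\}=\dim W+t\,\bbE\,\mathrm{dist}(\vf,W)^2 .
\]
We choose $W$ cube by cube. If $\ell_Q\le1/N$, then $f|_Q$ lies in the span of at most $3^d$ hat functions, and we use that span. If $\ell_Q>1/N$, we use the functions $1_Q\cI_NP_Q$ with $P_Q$ a polynomial of degree below $p$.

To bound the error in the second case, write $\ell=\ell_Q$. The process $g$ is a superposition of waves with uncorrelated amplitudes. For GPI their variances are given by $\Gamma$. For the SPDE prior, let $\Gamma$ put mass $(\gamma_k\lambda_k)^{-1}$ at the frequency $\pi k$. The derivatives of order $j$ of a wave with frequency $\omega$ are bounded by $2^{d/2}|\omega|^j$. Let $P_Q$ be the Taylor polynomial of degree $p-1$, at $z_Q$, of the part of $g$ with $|\omega|\le1/\ell$. For $|z-z_Q|_\infty\le2\ell$,
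\[
\bbE\{g(z)-P_Q(z)\}^2\le C_p\int\min(1,\ell|\omega|)^{2p}\,\Gamma(d\omega)\le C_p\zeta\ell^{2p-d}.
\]
For the SPDE prior, the last step follows from \eqref{eq:lam} and $2p>d$. For GPI, the density of $\Gamma$ is at most $\tau^2|\omega|^{-2p}$ if $p=\beta$ or $|\omega|\ge1$. When $p<\beta$, the region $|\omega|<1$ adds at most $\ell^{2p}\Gamma(\bbR^d)\le C_p\ell^{2p}$. By convexity, the same bound holds for $\bbE\{f(x)-\cI_NP_Q(x)\}^2$ when $x\in Q$. This proves \eqref{eq:part}.

Equal cubes with $1/\ell=\lceil(tn\zeta)^{1/(2p)}\rceil$ give \eqref{eq:Tmax}. For \eqref{eq:Dmax}, write $D(K)=\int_0^1T(tK)\,dt/t$. Use $T(tK)\le t\tr K$ for $t\le1/(1+\tr K)$, and \eqref{eq:Tmax} with $p=\beta$ for larger $t$. Finally, $\tr K_\theta\le Cn(1+\kappa^{-d}+\tau^2)$ by \eqref{eq:matern} and \eqref{eq:lam}.
\end{proof}

Write $|\phi|_j$ for the largest supremum norm of a partial derivative of $\phi$ of order $j$. For GPI, call a smooth function $\phi$ on $\bbR^d$ \emph{admissible of size $\rho$} if it is supported in a cube of side $\rho$. For the SPDE prior, we require instead that $\rho\ge1/N$, that $\phi$ is even and $2$-periodic in each coordinate, and that its restriction to $[0,1]^d$ vanishes outside a cube of side $\rho$.

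\begin{lemma}[RKHS norm of an interpolant]\label{lem:norm}
If $\phi$ is admissible of size $\rho$, then
\[
\|\cI_N\phi\|_{\bbH_\theta}^2\le C\rho^d\big(\kappa^d|\phi|_0^2+\tau^{-2}|\phi|_\beta^2\big).
\]
\end{lemma}

\begin{proof}
We use $(a+b)^\beta\le2^\beta(a^\beta+b^\beta)$ and $\tau^{-2}\kappa^{2\beta}=\kappa^d$. For GPI, the left side is at most the squared norm of $\phi$ in the RKHS of $g$, which is $\tau^{-2}\|(\kappa^2-\Delta)^{\beta/2}\phi\|_{L^2(\bbR^d)}^2$. The claim follows from Plancherel's theorem.

For the SPDE prior, the left side equals $w^\top\sQ w$, where $w$ is the nodal vector of $\phi$. Extend nodal vectors evenly to the discrete torus $(N^{-1}\mathbb Z/2\mathbb Z)^d$. Then $w^\top\sC w'$ is the average of $ww'$ over the torus, and $\sC^{-1}\sG$ acts as $\sum_r\nabla_r^*\nabla_r$, where $\nabla_r$ is the forward difference quotient. Hence
\[
w^\top\sQ w\le2^\beta\Big\{\kappa^d\operatorname{avg}(w^2)+\tau^{-2}\sum_{r_1,\dots,r_\beta}\operatorname{avg}\big((\nabla_{r_1}\cdots\nabla_{r_\beta}w)^2\big)\Big\}.
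\]
Each iterated quotient is bounded by $|\phi|_\beta$. Like $w$ itself, it is nonzero on a fraction at most $C(\rho+\beta/N)^d\le C\rho^d$ of the torus.
\end{proof}

\begin{lemma}[Covering the hyperparameters]\label{lem:cells}
Let $m\ge4\log n$ and $\Lambda\ge1$. The set $\{\theta:\beta\le e^{\Lambda m},\ |\log\tau|\le\Lambda m\}$ can be partitioned into at most $e^{C\Lambda m}$ measurable cells, with $C$ depending only on $d$ and $\sigma$, such that each cell has a matrix $\bar K\succeq0$ satisfying
\begin{equation}\label{eq:cell}
e^{-6/n}(I+\bar K)\preceq I+K_\theta\preceq I+\bar K\qquad\text{for all $\theta$ in the cell.}
\end{equation}
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\beta$. We first show that
\begin{equation}\label{eq:Nlimit}
\max_{i,j}\big|(K_{\beta,\kappa,N}-K_{\beta,\kappa,\infty})_{ij}\big|\le C(1+\tau^2)N^{-1/2}.
\end{equation}
For GPI, the left side is at most $C\int\min(1,|\omega|/N)\,\Gamma(d\omega)\le C(\kappa/N)^{1/2}$, since $2\beta\ge d+1$. Also $\kappa^{1/2}\le1+\tau^2$.

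For the SPDE prior, compare the two covariance series term by term. The terms with $k=0$ agree. For $0<|k|<N$ we have $\gamma_k=1$, $\|\cI_Ne_k-e_k\|_\infty\le C|k|/N$ and $0\le\pi^2|k|^2-\mu_k\le\pi^4|k|^4/(12N^2)$. By the mean value theorem, the two values of $\lambda_k^{-1}$ differ by at most $C\tau^2\beta4^{-\beta}|k|^{2-2\beta}N^{-2}$. Together with \eqref{eq:lam}, this shows that for every $k\ne0$ the $k$th terms differ by at most
\[
C\tau^2|k|^{-2\beta_0}\min(1,|k|/N)\le C\tau^2N^{-1/2}|k|^{1/2-2\beta_0}.
\]
This is summable because $2\beta_0\ge d+1$, and \eqref{eq:Nlimit} follows.

Thus $\|K_{\beta,\kappa,N}-K_{\beta,\kappa,\infty}\|_\op\le1/n$ for all $N\ge N_1:=Cn^4e^{4\Lambda m}$. Next, for $\mu\ge0$, the derivative of $\log\{\tau^2(\kappa^2+\mu)^{-\beta}\}$ with respect to $\log\tau$ is at most $2\beta/\nu\le2+2d$ in absolute value. Changing $\log\tau$ by at most $1/\{(2+2d)n\}$ therefore changes $K_\theta$ by a factor between $e^{-1/n}$ and $e^{1/n}$ in the order $\preceq$.

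Define a cell by a value of $\beta$, an interval of this length for $\log\tau$, and either one value $N<N_1$ or all values $N\ge N_1$. There are at most $e^{C\Lambda m}$ cells. Pick $\theta_0$ in the cell, with $N=\infty$ in the last case. Since $1-1/n\ge e^{-2/n}$, the matrix $I+K_\theta$ lies between $e^{-3/n}(I+K_{\theta_0})$ and $e^{3/n}(I+K_{\theta_0})$. Take $I+\bar K=e^{3/n}(I+K_{\theta_0})$.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}

We bound $T$ from above, and $H$ from below, by the size of the same family of dyadic cubes.

\subsection{A technical lemma}

\begin{lemma}[Triangular systems]\label{lem:det}
Let $u_1,\dots,u_J\in\bbR^n$ be orthonormal, and let $h_1,\dots,h_J\in\bbH_\theta$ be nonzero. Suppose that, for some $c_0>0$ and $t_a\ge1$,
\[
u_b^\top\vh_a=0\quad(b<a),\qquad (u_a^\top\vh_a)^2\ge c_0t_a\|h_a\|_{\bbH_\theta}^2 .
\]
Then $\sum_a(1+\log t_a)\le C(c_0)H(K_\theta)$.
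\end{lemma}

\begin{proof}
For $v\in\bbR^n$ and $h\in\bbH_\theta$, the reproducing property gives $(v^\top\vh)^2\le v^\top K_\theta v\,\|h\|_{\bbH_\theta}^2$. Apply this to $h_a$ and to any $v\in u_a+\mathrm{span}(u_1,\dots,u_{a-1})$. It shows that the prior variance of $u_a^\top\vf$, conditional on $u_1^\top\vf,\dots,u_{a-1}^\top\vf$, is at least $c_0t_a$. With $U=(u_1,\dots,u_J)$, the product of these conditional variances is $\det(U^\top K_\theta U)$. Let $s_i$ be the eigenvalues of $K_\theta$. By Cauchy interlacing,
\[
\sum_a(1+\log t_a)\le\log\det\Big(\frac e{c_0}U^\top K_\theta U\Big)\le\sum_i\log_+\frac{es_i}{c_0}.
\]
The function $\log\{(1+s/2)/\sqrt{1+s}\}$ is continuous and positive for $s>0$, and it is asymptotic to $\frac12\log s$ at infinity. A constant multiple of it therefore dominates $\log_+(es/c_0)$.
\end{proof}

\subsection{Main proof}

All distances in this proof are in $|\cdot|_\infty$. Let $\ell_1$ be the largest number of the form $2^{-j}$ with $\ell_1\le1/N$, so that $1/N<2\ell_1$. Fix a smooth function $0\le\chi\le1$ that equals one on $[-\frac14,\frac14]^d$ and is supported in $[-\frac12,\frac12]^d$.

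Suppose first that $\kappa\le N$, for either prior. Let $\ell_0\ge\ell_1$ be the largest number of the form $2^{-j}$ with $\ell_0\le\min(1,1/\kappa)$. Call a dyadic cube $Q$ \emph{active} if
\[
\ell_1\le\ell_Q\le\ell_0\qquad\text{and}\qquad n_Q\tau^2\ell_Q^{2\nu}\ge4^{-\nu}.
\]
Let $\cA$ be the set of active cubes.

\medskip\noindent\textbf{Step 1: upper bound on $T$.}
Start with the dyadic cubes of side $\ell_0$, and repeatedly split every active cube of side greater than $\ell_1$ into its $2^d$ children. If $\kappa\ge1$, then $\kappa\ell_0>1/2$, so every starting cube that contains a design point is active. If $\kappa<1$, there is only one starting cube. The final partition therefore has at most $1+(2^d+1)|\cA|$ cubes that contain design points. Its cubes of side greater than $1/N$ are not active. By \eqref{eq:part} with $p=\beta$ and $t=1$,
\begin{equation}\label{eq:TA}
T(K_\theta)\le C(1+|\cA|).
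\end{equation}
We may now assume that $\cA$ is not empty.

\medskip\noindent\textbf{Step 2: counting the active cubes.}
Go through $\cA$ in order of nondecreasing side length. Keep $Q$ if $z_Q$ is at distance at least $10\ell_Q$ from the center of every cube kept earlier. The kept cubes have two properties.
\begin{itemize}
\item[(i)] Distinct kept cubes $Q,Q'$ satisfy $|z_Q-z_{Q'}|_\infty\ge10\max(\ell_Q,\ell_{Q'})$.
\item[(ii)] For each $Q\in\cA$ there is a kept $Q'$ with $\ell_{Q'}\le\ell_Q$ and $|z_Q-z_{Q'}|_\infty<10\ell_Q$.
\end{itemize}
List the kept cubes as $Q_1,\dots,Q_J$, with centers $z_a$, in maximin order. That is, $Q_1$ is arbitrary, and $Q_a$ maximizes $r_a=\min_{b<a}|z_a-z_b|_\infty$ among the remaining cubes. Put $r_1=\infty$ and $\rho_a=\min(r_a,10\ell_0)$. By (i), $\rho_a\ge10\ell_{Q_a}$.

For any $s>0$, every kept center lies at distance less than $s$ from some $z_a$ with $r_a\ge s$. Indeed, if $a_0$ is the first index with $r_{a_0}<s$, then all centers with index at least $a_0$ lie within $r_{a_0}$ of $\{z_a:a<a_0\}$.

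Now let $Q\in\cA$ have side $s$. Take $Q'$ from (ii), and then take $a$ with $r_a\ge s$ and $|z_{Q'}-z_a|_\infty<s$. Either $Q_a=Q'$, or $10\ell_{Q_a}<s$ by (i). In both cases
\[
\ell_{Q_a}\le s\le\rho_a,\qquad |z_Q-z_a|_\infty<11s .
\]
For given $a$ and $s$, at most $23^d$ dyadic cubes $Q$ of side $s$ satisfy the second condition. Summing over the dyadic values of $s$ gives
\begin{equation}\label{eq:count}
|\cA|\le23^d\sum_{a=1}^J\big\{1+\log_2(\rho_a/\ell_{Q_a})\big\}.
\end{equation}

\medskip\noindent\textbf{Step 3: lower bound on $H$.}
For GPI, let $\phi_a=\chi((\cdot-z_a)/\rho_a)$. For the SPDE prior, let $\phi_a$ be the sum of the images of this function under the group generated by the reflections in the faces of $[0,1]^d$. Since $\rho_a\le10$, a bounded number of terms are nonzero at any point. No image of $z_a$ is closer than $z_a$ itself to a point of $[0,1]^d$.

In both cases, therefore, $\phi_a$ is admissible of size $\rho_a$, with $|\phi_a|_0\le C$ and $|\phi_a|_\beta\le C\rho_a^{-\beta}$. On $[0,1]^d$ it is at least one within distance $\rho_a/4$ of $z_a$, and zero beyond distance $\rho_a/2$. Put $h_a=\cI_N\phi_a$. Since $\kappa\rho_a\le10$, Lemma~\ref{lem:norm} gives
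\[
\|h_a\|_{\bbH_\theta}^2\le C\tau^{-2}\rho_a^{-2\nu}.
\]

The nodes used by $\cI_N$ at points of $Q_b$ lie within $\ell_{Q_b}/2+1/N\le\frac52\ell_{Q_b}$ of $z_b$. For $b=a$ this distance is at most $\rho_a/4$, so $h_a\ge1$ on $Q_a$. For $b<a$, property (i) places these nodes at distance at least $\frac34|z_a-z_b|_\infty\ge\frac34\rho_a$ from $z_a$, so $h_a=0$ on $Q_b$.

The kept cubes are disjoint, so the vectors $u_a=n_{Q_a}^{-1/2}(1_{\{x_i\in Q_a\}})_{i\le n}$ are orthonormal. We have $u_b^\top\vh_a=0$ for $b<a$. Because $Q_a$ is active and $2\nu\ge1$,
\[
\frac{(u_a^\top\vh_a)^2}{\|h_a\|_{\bbH_\theta}^2}\ge c\,n_{Q_a}\tau^2\rho_a^{2\nu}\ge c\,(\rho_a/\ell_{Q_a})^{2\nu}\ge c\,\rho_a/\ell_{Q_a}.
\]
Lemma~\ref{lem:det} and \eqref{eq:count} now give $|\cA|\le CH(K_\theta)$. With \eqref{eq:TA}, this proves the proposition for $\kappa\le N$.

\medskip\noindent\textbf{Step 4: the GPI prior with $\kappa>N$.}
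Suppose that $J_0$ dyadic cubes of side $\ell_1$ contain design points. Then $T(K_\theta)\le CJ_0$ by \eqref{eq:part}. Select at least $19^{-d}J_0$ of these cubes with centers at least $10\ell_1$ apart, and one design point in each. At the $a$th selected point, some hat function $\Psi_{j_a}$ is at least $2^{-d}$, and it vanishes at all other selected points. Since $\kappa>N$, we have $\Psi_{j_a}=\cI_N\chi(\kappa(\cdot-j_a/N))$. Its squared RKHS norm is at most $C$, by Lemma~\ref{lem:norm} with $\rho=1/\kappa$. Lemma~\ref{lem:det}, with coordinate vectors $u_a$ and $t_a=1$, gives $J_0\le CH(K_\theta)$. \qed

\section{Proof of Theorem \ref{thm:oracle}}

Here constants depend only on the quantities listed in the theorem. Write $Y=(y_i/\sigma)_{i\le n}=\vf^*+\xi$, where $\xi\sim N(0,I)$. Let $p_*$ be the density of $Y$ and $p_K$ the density of $N(0,I+K)$.

\medskip\noindent\textbf{Step 1: the normalizing constant.}
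Since $(I+K_\theta)^{-1}\preceq I$,
\[
-\log\frac{p_{K_\theta}}{p_*}(Y)=\tfrac12\big\{D(K_\theta)+Y^\top(I+K_\theta)^{-1}Y-|\xi|^2\big\}\le\tfrac12F_\theta+\xi^\top(I+K_\theta)^{-1}\vf^*.
\]
Let $v$ be the mean of $(I+K_\theta)^{-1}\vf^*$ under $\pi$ conditioned on $\{F_\theta\le m\}$. Then $|v|^2\le m$, so $\xi^\top v\le m$ with probability at least $1-e^{-m/2}$. On this event, Jensen's inequality and \eqref{eq:mass} give
\begin{equation}\label{eq:denom}
\int\frac{p_{K_\theta}}{p_*}(Y)\,\pi(d\theta)\ge e^{-5m/2}.
\end{equation}
As in \citet{ghosal2007}, Fubini's theorem then shows that every measurable set $E$ of pairs $(\theta,f)$ satisfies
\begin{equation}\label{eq:remove}
\bbE_{f^*}\Pi(E\mid\Data)\le e^{-m/2}+e^{5m/2}\Pi(E).
\end{equation}

\medskip\noindent\textbf{Step 2: the sieve.}
Put $\Lambda=4/\delta$. Let $\Theta_n$ be the set of $\theta$ with $\beta\le e^{\Lambda m}$ and $|\log\tau|\le\Lambda m$. In the SPDE case, require also that $\kappa\le N$ or $N^d\le\Lambda m$. Under the second alternative of (T3), require also that $\tau^\delta\le4m$. Markov's inequality gives $\pi(\Theta_n^c)\le3e^{-3m}$. By \eqref{eq:remove}, the expected posterior mass of $\Theta_n^c$ is at most $4e^{-m/2}$.

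We claim that, for a constant $A$,
\begin{equation}\label{eq:TH}
T(K_\theta)\le A\{H(K_\theta)+m\}\qquad(\theta\in\Theta_n).
\end{equation}
For $\beta$ in a bounded set this follows from Proposition~\ref{prop:key}, except for the SPDE prior with $\kappa>N$. In that case $T(K_\theta)\le\operatorname{rank}K_\theta\le(N+1)^d\le2^d\Lambda m$. Under the second alternative of (T3), we have $n(1+\tau^2)\le Cm^{3/\delta}$ on $\Theta_n$. Fix an integer $p\ge\max\{\beta_0,3d/(2\delta)\}$. Then \eqref{eq:Tmax} gives $T(K_\theta)\le Cm$ for all $\beta\ge p$, and the finitely many $\beta<p$ have been covered. This proves \eqref{eq:TH}.

After enlarging $A$, Lemma~\ref{lem:cells} partitions $\Theta_n$ into at most $e^{Am}$ nonempty cells satisfying \eqref{eq:cell}. The Hellinger affinity of two Gaussian laws is explicit, and gives
\[
\int\sqrt{p_{\bar K}\,p_*}=e^{-\Xi(\bar K)},\qquad \Xi(\bar K)=\tfrac12H(\bar K)+\tfrac18\vf^{*\top}(I+\bar K/2)^{-1}\vf^*.
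\]
Call a cell \emph{far} if $\Xi(\bar K)>(A+2)m$, and \emph{near} otherwise.

\medskip\noindent\textbf{Step 3: far cells.}
For a far cell, Markov's inequality applied to $(p_{\bar K}/p_*)^{1/2}$ gives
\[
P_{f^*}\big\{(p_{\bar K}/p_*)(Y)>e^{-3m}\big\}\le e^{-(A+1/2)m}.
\]
By \eqref{eq:cell}, $p_{K_\theta}\le e^3p_{\bar K}$ throughout the cell. So with probability at least $1-e^{-m/2}$, the ratio $(p_{K_\theta}/p_*)(Y)$ is at most $e^{3-3m}$ on all far cells. If \eqref{eq:denom} also holds, their total posterior mass is at most $e^{3-m/2}$.

\medskip\noindent\textbf{Step 4: near cells.}
Let $S_\theta=I-(I+K_\theta)^{-1}$ and $\bar S=I-(I+\bar K)^{-1}$, so that $0\preceq S_\theta\preceq\bar S\preceq I$. Given $\theta$ and the data, a posterior draw can be written as
\begin{equation}\label{eq:draw}
\vf-\vf^*=-(I+K_\theta)^{-1}\vf^*+S_\theta\xi+S_\theta^{1/2}\xi',
\end{equation}
where $\xi'\sim N(0,I)$ is independent of everything else.

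On a near cell, $H(K_\theta)\le H(\bar K)\le2(A+2)m$. Hence $\tr S_\theta=T(K_\theta)\le Cm$ by \eqref{eq:TH}. By \eqref{eq:cell}, we also have $\tr\bar S\le\tr S_\theta+6$ and
\[
|(I+K_\theta)^{-1}\vf^*|^2\le\vf^{*\top}(I+K_\theta)^{-1}\vf^*\le e^6\,\vf^{*\top}(I+\bar K)^{-1}\vf^*\le8e^6(A+2)m .
\]
For $0\preceq S\preceq I$ we have $\bbE\exp(\xi^\top S\xi/4)\le\exp(\tr S/2)$, and therefore $P(\xi^\top S\xi>2\tr S+4t)\le e^{-t}$. Apply this to $\bar S$ with $t=(A+1)m$ and take a union bound over the cells. With probability at least $1-e^{-m}$, we get $|S_\theta\xi|^2\le\xi^\top\bar S\xi\le Cm$ for all $\theta$ in near cells. The same inequality with $t=m$ gives $|S_\theta^{1/2}\xi'|^2\le Cm$, with conditional posterior probability at least $1-e^{-m}$.

All three terms of \eqref{eq:draw} are now bounded. Together with Steps 1--3, this proves the first assertion.

Finally, \eqref{eq:draw} gives $|\vf-\vf^*|\le|\vf^*|+|\xi|+|\xi'|$ for every $\theta$. The expected posterior fourth moment of $\|f-f^*\|_n$ is thus at most $C(1+\|f^*\|_n^4)$. The second assertion follows from the first by the Cauchy--Schwarz inequality, since $e^{-m/4}\le1/n$. \qed

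\section{Proofs of the adaptation results}

In this appendix, constants may also depend on $\alpha$, $R$ and the hyperprior. Put
\[
L=n^{1/(2\alpha+d)},\qquad \tau_n=L^{\nu-\alpha},\qquad \kappa_n=\tau_n^{1/\nu}=L^{1-\alpha/\nu}.
\]
Then $n\tau_n^2=L^{2\beta}$ and $nL^{-2\alpha}=L^d$. Also $\kappa_n\le L$, and $\tau_n^{-2}\le L^d$ when $\alpha\le\beta$.

\subsection{Approximation of the true function}

\begin{lemma}\label{lem:approx}
Let $f^*\in\cF^\alpha(R)$ with $\alpha\le\beta$, or, in the SPDE case, let $f^*\in B^\alpha_{\infty,\infty}(R)$ with $\alpha<\beta$. For large $n$, we have $F_\theta\le CL^d$ whenever $2^{-\beta}\tau_n\le\tau\le\tau_n$ and $N\ge L^{(\beta\vee2)/2}$.
\end{lemma}

\begin{proof}
We construct an admissible function $\phi$ of bounded size such that
\begin{equation}\label{eq:phi}
\sup_{[0,1]^d}|f^*-\phi|\le CL^{-\alpha},\qquad |\phi|_0\le C,\qquad |\phi|_\beta\le CL^{\beta-\alpha},\qquad |\phi|_2\le CL^{(\beta\vee2)-\alpha}.
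\end{equation}

Let $f^*\in\cF^\alpha(R)$. For the SPDE prior, extend $f^*$ evenly and periodically. For GPI, extend it to a function supported in $[-1,2]^d$ with H\"older norm at most $CR$ \citep[Chapter VI]{stein1970}. Take a smooth, compactly supported kernel $\varphi$ that is even in each coordinate, has integral one, and has vanishing moments of orders $1,\dots,\beta$. Let $\phi=f^**L^d\varphi(L\,\cdot)$. Taylor's theorem gives $\|f^*-\phi\|_\infty\le CL^{-\alpha}$ and $|\phi|_j\le C_jL^{(j-\alpha)^+}$ for every integer $j\ge0$. This implies \eqref{eq:phi}.

Let $f^*\in B^\alpha_{\infty,\infty}(R)$, and take $\phi=\tilde S_Jf^*$ with $L\le2^J<2L$. The first two bounds in \eqref{eq:phi} are immediate. The difference $\tilde S_jf^*-\tilde S_{j-1}f^*$ is a cosine polynomial with frequencies at most $2^j$ and supremum norm at most $C2^{-\alpha j}$. Bernstein's inequality gives $|\phi|_i\le C\sum_{j\le J}2^{(i-\alpha)j}$. Since $\alpha<\beta$, the last two bounds follow.

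Multilinear interpolation reproduces affine functions, so $|\phi-\cI_N\phi|\le CN^{-2}|\phi|_2\le CL^{-\alpha}$ on $[0,1]^d$. Take $h=\cI_N\phi$ in \eqref{eq:F}. Lemma~\ref{lem:norm} and \eqref{eq:Dmax} give
\[
F_\theta\le C\big\{(n\tau_n^2)^{d/(2\beta)}+\log n+nL^{-2\alpha}+\kappa_n^d+\tau_n^{-2}L^{2(\beta-\alpha)}\big\}\le CL^d .\qedhere
\]
\end{proof}

\subsection{Main proofs}

In each case we apply Theorem~\ref{thm:oracle} with $m=C_0L^d$, for a large constant $C_0$ and a sufficiently small value of its parameter $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Lemma~\ref{lem:approx} applies on the set $\{\kappa_n/2\le\kappa\le\kappa_n,\ N\ge L^{(\beta\vee2)/2}\}$. Since $\kappa_n=L^{1-\alpha/\nu}$, we have $\kappa_n^d\log^{c_3}(e+\kappa_n)\le CL^d$. Also $\kappa_n^{-2\nu}=\tau_n^{-2}\le L^d$. By \eqref{eq:P1} and \eqref{eq:P2}, the set has prior mass at least $e^{-CL^d}$. It lies in $\{\kappa\le N\}$, so conditioning on that event can only increase its mass. This proves \eqref{eq:mass}.

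For large $n$, (T1) follows from the moment condition in \eqref{eq:P1}, and (T3) holds because $\beta$ is fixed. Condition (T2) is trivial after conditioning, and otherwise it follows from $N^d1_{\{\kappa>N\}}\le\kappa^d$. For the point mass at $\kappa_n$, the same argument applies, since $|\log\tau_n|\le C\log n$ and $\kappa_n^d\le L^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $\beta=\max(\beta_0,\lfloor\alpha\rfloor+1)>\alpha$. Then $\nu-\alpha\le\nu_0$. This is clear if $\beta=\beta_0$, and otherwise $\nu-\alpha\le1-d/2\le\frac12\le\nu_0$. Hence $\tau_n^{d/\nu_0}\le L^d$ and $\tau_n^{-2}\le L^d$. By (i)--(iii), the event that the order equals this $\beta$, that $\tau_n/2\le\tau\le\tau_n$ and that $N\ge L^{(\beta\vee2)/2}$ has prior mass at least $e^{-CL^d}$. Lemma~\ref{lem:approx} gives \eqref{eq:mass}.

For large $n$, (T1) and the second alternative of (T3) follow from (i) and (ii), because $m$ grows as a power of $n$. If $\kappa>N\ge1$, then $N^d\le\kappa^d=\tau^{d/\nu}\le\tau^{d/\nu_0}$ for every order. So (ii) also gives (T2).
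\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pad}]
Multiply $f^*$ by a fixed smooth function that equals one on $[a,1-a]^d$ and vanishes near the boundary of $[0,1]^d$. The product lies in the class $\cF^\alpha(CR)$ for the SPDE prior, and it agrees with $f^*$ at the design points.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}

We consider the SPDE prior and the grid design throughout. The constants in the three lemmas depend only on $d$ and $\sigma$. A \emph{cosine polynomial of degree $M$} is a function $\phi=\sum_kz_ke_k$, summed over $k\in\cJ_N$ with $|k|_\infty\le M$.

\subsection{Technical lemmas}

\begin{lemma}[Sampling inequalities]\label{lem:samp}
Let $M\ge1$, and let $\phi$ be a cosine polynomial of degree $M$. Then $\|\cI_N\phi\|_n^2\le C(1+M/q)^d|z|^2$. If $M\le\min(N,q)/10$, then also $\|\cI_N\phi\|_n^2\ge4^{-d}|z|^2$.
\end{lemma}

\begin{proof}
The Gram matrix of the functions $\cI_Ne_k$ is a Kronecker power, so we may take $d=1$. Put $h=\cI_N\phi$. By convexity, $\|h\|_2^2\le\sum_k\gamma_kz_k^2\le2|z|^2$ and $\|h'\|_2\le\|\phi'\|_2\le\pi M|z|$. On the interval $I$ of length $1/q$ centered at $x_i$, we have $h(x_i)^2\le q\int_Ih^2+2\int_I|hh'|$. Summing over $i$ gives the upper bound.

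For the lower bound, recall that $e_0,\dots,e_{q-1}$ are orthonormal for $\|\cdot\|_n$. A mesh interval $I$ contains at most $q/N+1$ design points, and on it $|\phi-h|^2\le N^{-1}\int_I\phi'^2$. Thus
\[
\|\phi-h\|_n^2\le\{N^{-2}+(Nq)^{-1}\}\pi^2M^2|z|^2\le|z|^2/4 .\qedhere
\]
\end{proof}

\begin{lemma}[Spectral bounds]\label{lem:spec}
\begin{itemize}
\item[(i)] For an integer $1\le M\le\min(N,q)/10$, let $\lambda^*=\tau^{-2}(\kappa^2+d\pi^2M^2)^\beta$. Then $D(uK_\theta)\ge M^d\log(1+cun/\lambda^*)$.
\item[(ii)] Let $E\subset\cJ_N$, and let $K^E$ be the part of $K_\theta$ that comes from the terms $k\in E$ in \eqref{eq:series}. Suppose that $\lambda_k\ge\lambda\max(1,|k|_\infty/M)^{2\beta_0}$ on $E$, for some $\lambda>0$ and $M\ge1$. Then $\|K^E\|_\op\le Cn\lambda^{-1}(1+M/q)^d$.
\end{itemize}
\end{lemma}

\begin{proof}
For $|k|_\infty\le M$ we have $\gamma_k=1$ and $\lambda_k\le\lambda^*$. By Lemma~\ref{lem:samp}, $K_\theta$ then has at least $M^d$ eigenvalues that are at least $cn/\lambda^*$. This proves (i).

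For (ii), split $E$ into the part with $|k|_\infty\le M$ and the shells $2^{j-1}M<|k|_\infty\le2^jM$, $j\ge1$. By Lemma~\ref{lem:samp}, the $j$th piece contributes at most $Cn\lambda^{-1}2^{-2\beta_0j}(1+2^jM/q)^d$ to the norm. The sum converges because $2\beta_0>d$.
\end{proof}

\begin{lemma}[Approximation errors]\label{lem:err}
\begin{itemize}
\item[(i)] Let $f^*(x)$ be $\cos(\pi x_1)$ or $x_1^2$. If $N\le q/30$, then $\|f^*-h\|_n\ge cN^{-2}$ for all $h\in\bbH_\theta$.
\item[(ii)] Let $f^*(x)=x_1^2$. There is a constant $C_1$ such that, for every integer $M\ge1$ with $C_1M\le\min(N,q)$ and every cosine polynomial $\phi$ of degree $M$, we have $\|f^*-\cI_N\phi\|_n\ge cM^{-3/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By fixing the last $d-1$ coordinates, we may take $d=1$.

(i) Divide $[0,\frac13]$ into $N$ intervals of length $1/(3N)$. On each of them $h$ is affine and $|f^{*\prime\prime}|\ge2$. Each contains $j=\lfloor q/(9N)\rfloor\ge q/(18N)$ disjoint triples of design points of the form $x,\ x+j/q,\ x+2j/q$. On every triple, the second difference of $f^*-h$ is at least $2(j/q)^2$ in absolute value. Hence $\|f^*-h\|_n^2\ge q^{-1}Nj(j/q)^4/4\ge cN^{-4}$.

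(ii) Write the nodal vector of $x^2$ as $w=\sum_ka_kv_k$. Direct computation gives $\sG w=-2\sC\mathbf1+2(0,\dots,0,1)^\top$. Multiplying by $v_k^\top$ gives $\mu_k\gamma_ka_k=2e_k(1)$ for $k\ge1$, so $ck^{-2}\le|a_k|\le Ck^{-2}$.

Let $j\ge2$ be an integer with $10jM\le\min(N,q)$, and expand $\cI_N(f^*-\phi)$ in the functions $\cI_Ne_k$. By Lemma~\ref{lem:samp}, the terms with $k\le jM$ have norm at least
\[
\tfrac12\Big(\sum_{M<k\le2M}a_k^2\Big)^{1/2}\ge cM^{-3/2}.
\]
Applying the same lemma on dyadic shells, the remaining terms have norm at most
\[
C\sum_{i\ge1}(1+2^ijM/q)^{1/2}(2^ijM)^{-3/2}\le C(jM)^{-3/2}.
\]
Also $\|f^*-\cI_Nf^*\|_\infty\le N^{-2}\le(jM)^{-3/2}$. None of these constants depends on $j$. Take $j$ to be a large constant and $C_1=10j$.
\end{proof}

\subsection{Main proof}

In case (a), put $L=n^{1/(2\beta+d)}$ and $m_0=L^d$. In case (b), put $L=(n/\log n)^{1/(4+d)}$ and $m_0=L^d\log n$. In both cases $m_0=n\epsilon_n^2$, $L=o(q)$ and $n/m_0\ge L^4$.

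\medskip\noindent\textbf{Upper bounds.}
We check \eqref{eq:mass} with $m=C_0m_0$. In case (a) this was done in the proof of Theorem~\ref{thm:fixed}, with $\alpha=\beta$. In case (b), let $\beta=\beta'$ and $L/4\le\kappa\le L\le N\le2L$. Then
\[
D(K_\theta)\le(N+1)^d\log(1+\tr K_\theta)\le Cm_0 .
\]
The function $h=\cI_Nf^*$ satisfies $n\|f^*-h\|_n^2\le nL^{-4}=m_0$ and $\|h\|_{\bbH_\theta}^2\le\max_k\lambda_k\le CL^d$. So $F_\theta\le Cm_0$ on a set of prior mass at least $e^{-Cm_0}$. Conditions (T1)--(T3) hold as before, and Theorem~\ref{thm:oracle} gives the upper bounds.

\medskip\noindent\textbf{Reduction of the lower bounds.}
A Gaussian integral gives $\bbE\{\exp(-u|\vf-\vf^*|^2/2)\mid\theta\}=e^{-F_\theta(u)/2}$ under the prior. Suppose that a constant $u\ge1$ satisfies $F_\theta(u)\ge7m$ for all $\theta$ and all large $n$. By Markov's inequality, the set $\{|\vf-\vf^*|^2\le m/u\}$ then has prior mass at most $e^{-3m}$. By \eqref{eq:remove}, its expected posterior mass tends to zero, which is the required lower bound.

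Put $A=7C_0$, and suppose that $F_\theta(u)\le Am_0$ for some $\theta$ with $N$ finite. We derive a contradiction for all large $n$, once the constant $u$ is large enough. Constants $c_A$ and $C_A$ may depend on $A$, and in case (a) on $\beta$, but not on $u$.

If $\kappa\ge1$, then $\lambda_k\ge\kappa^d\max(1,|k|_\infty/\kappa)^{2\beta_0}$. Lemma~\ref{lem:spec}(ii) gives $\|K_\theta\|_\op\le C(1+n\kappa^{-d})$, and so
\[
Am_0\ge B_\theta(1)\ge\frac{|\vf^*|^2}{1+\|K_\theta\|_\op}\ge c\min(n,\kappa^d).
\]
Since $m_0=o(n)$, we conclude that $\kappa^d\le C_Am_0$, and in particular $\kappa\le q$. These two bounds are trivial if $\kappa<1$. Next, \eqref{eq:F} and Lemma~\ref{lem:err}(i) show that either $N>q/30$ or $cunN^{-4}\le Am_0$. For large $n$, both alternatives imply
\begin{equation}\label{eq:Nlarge}
\min(N,q)\ge c_Au^{1/4}L .
\end{equation}

\medskip\noindent\textbf{Case (a).}
Let $h$ be the minimizer in \eqref{eq:F}. Then $\|f^*-h\|_n^2\le C_Am_0/n\to0$, so $|h(x)-h(x')|\ge1$ for two design points $x,x'$. By \eqref{eq:lam}, the prior variance of $f(x)-f(x')$ is at most $C\tau^2$. Therefore $1\le C\tau^2\|h\|_{\bbH_\theta}^2\le C_A\tau^2L^d$.

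Take $M=\lceil(2A)^{1/d}L\rceil$. By \eqref{eq:Nlarge}, Lemma~\ref{lem:spec}(i) applies when $u$ is large. Since $\kappa\le C_AL$ and $\tau^{-2}\le C_AL^d$, we have $\lambda^*\le C_AL^{d+2\beta}=C_An$. Hence
\[
F_\theta(u)\ge2Am_0\log(1+c_Au).
\]
For large $u$ this exceeds $Am_0$, a contradiction.

\medskip\noindent\textbf{Case (b).}
Put $\eta=1/\{2(4+d)\}$, $M=\lceil(A/\eta)^{1/d}L\rceil$ and $M'=2dM$. By \eqref{eq:Nlarge}, we can choose $u$ so that Lemma~\ref{lem:spec}(i) applies at $M$ and Lemma~\ref{lem:err}(ii) applies at $M'$. The first of these and $D(uK_\theta)\le AL^d\log n$ give
\[
n/\lambda^*\le Cn^\eta .
\]
Let $E=\{k\in\cJ_N:|k|_\infty>M'\}$. On $E$ we have $4|k|_\infty^2\ge d\pi^2M^2$. Since $\beta\ge\beta_0$ and $\kappa,M\le q$,
\[
\frac{\lambda_k}{\lambda^*}\ge\Big(\frac{\kappa^2+4|k|_\infty^2}{\kappa^2+d\pi^2M^2}\Big)^{\beta_0}\ge c\max(1,|k|_\infty/q)^{2\beta_0}\qquad(k\in E),
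\]
where $c$ does not depend on $\beta$. Lemma~\ref{lem:spec}(ii), with $q$ in place of $M$, gives $\|K^E\|_\op\le Cn^\eta$.

Let $v$ be the component of $\vf^*$ orthogonal to the design vectors of the functions $\cI_Ne_k$ with $k\notin E$. Then $v^\top K_\theta v=v^\top K^Ev$, and $|v|^2\ge c_AnL^{-3}$ by Lemma~\ref{lem:err}(ii). By the Cauchy--Schwarz inequality,
\[
F_\theta(u)\ge B_\theta(1)\ge\frac{(v^\top\vf^*)^2}{v^\top(I+K_\theta)v}\ge\frac{|v|^2}{1+\|K^E\|_\op}\ge c_An^{1-\eta}L^{-3}=c_A\,m_0\,Ln^{-\eta}.
\]
Since $Ln^{-\eta}\to\infty$, this contradicts $F_\theta(u)\le Am_0$ for large $n$. \qed

\begin{thebibliography}{99}

\bibitem[Bhattacharya et al.(2019)]{bhattacharya2019}
A. Bhattacharya, D. Pati and Y. Yang. Bayesian fractional posteriors. \emph{Ann. Statist.}, 47:39--66, 2019.

\bibitem[Birman and Solomyak(1967)]{birman1967}
M. Sh. Birman and M. Z. Solomyak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Mat. Sb.}, 73:331--355, 1967.

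\bibitem[Castillo(2008)]{castillo2008}
I. Castillo. Lower bounds for posterior rates with Gaussian process priors. \emph{Electron. J. Stat.}, 2:1281--1299, 2008.

\bibitem[Fang and Bhadra(2025)]{fang2025}
X. Fang and A. Bhadra. Posterior concentration for Gaussian process priors under rescaled and hierarchical Mat\'ern and confluent hypergeometric covariance functions. \emph{Electron. J. Stat.}, 2025. arXiv:2312.07502.

\bibitem[Fuglstad et al.(2019)]{fuglstad2019}
G.-A. Fuglstad, D. Simpson, F. Lindgren and H. Rue. Constructing priors that penalize the complexity of Gaussian random fields. \emph{J. Amer. Statist. Assoc.}, 114:445--452, 2019.

\bibitem[Gao and Zhou(2016)]{gao2016}
C. Gao and H. H. Zhou. Rate exact Bayesian adaptation with modified block priors. \emph{Ann. Statist.}, 44:318--345, 2016.

\bibitem[Ghosal and van der Vaart(2007)]{ghosal2007}
S. Ghosal and A. W. van der Vaart. Convergence rates of posterior distributions for noniid observations. \emph{Ann. Statist.}, 35:192--223, 2007.

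\bibitem[Janz et al.(2026)]{janz2026}
D. Janz, A. Akhavan and A. B. Tsybakov. Maximum effective dimension and information gain. arXiv:2608.24450, 2026.

\bibitem[Kassi et al.(2026)]{kassi2026}
O. Kassi, B. Stankewitz and B. Szab\'o. Posterior contraction rates for banded approximations of Gaussian processes. arXiv:2611.16482, 2026.

\bibitem[Khristenko et al.(2019)]{khristenko2019}
U. Khristenko, L. Scarabosio, P. Swierczynski, E. Ullmann and B. Wohlmuth. Analysis of boundary effects on PDE-based sampling of Whittle--Mat\'ern random fields. \emph{SIAM/ASA J. Uncertain. Quantif.}, 2019. arXiv:1809.07570.

\bibitem[Kim et al.(2025)]{kim2025}
J. Kim, A. Bhattacharya and D. Pati. Adaptive resolution for finite-rank Gaussian processes. arXiv:2505.24066, 2025.

\bibitem[Lindgren et al.(2011)]{lindgren2011}
F. Lindgren, H. Rue and J. Lindstr\"om. An explicit link between Gaussian fields and Gaussian Markov random fields: the stochastic partial differential equation approach. \emph{J. R. Stat. Soc. B}, 73:423--498, 2011.

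\bibitem[Maatouk and Bay(2017)]{maatouk2017}
H. Maatouk and X. Bay. Gaussian process emulators for computer experiments with inequality constraints. \emph{Math. Geosci.}, 49:557--582, 2017.

\bibitem[Rousseau and Szab\'o(2017)]{rousseau2017}
J. Rousseau and B. Szab\'o. Asymptotic behaviour of the empirical Bayes posteriors associated to maximum marginal likelihood estimator. \emph{Ann. Statist.}, 45:833--865, 2017.

\bibitem[Sanz-Alonso and Yang(2022)]{sanz2022}
D. Sanz-Alonso and R. Yang. Finite element representations of Gaussian processes: balancing numerical and statistical accuracy. \emph{SIAM/ASA J. Uncertain. Quantif.}, 2022. arXiv:2109.02777.

\bibitem[Sch\"afer et al.(2021)]{schafer2021}
F. Sch\"afer, T. J. Sullivan and H. Owhadi. Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity. \emph{Multiscale Model. Simul.}, 19:688--730, 2021.

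\bibitem[Stein(1970)]{stein1970}
E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem[Szab\'o and Zhu(2024)]{szabozhu}
B. Szab\'o and Y. Zhu. Vecchia Gaussian processes: on probabilistic and statistical properties. arXiv:2410.10649, 2024.

\bibitem[Szab\'o et al.(2013)]{szabo2013}
B. Szab\'o, A. W. van der Vaart and J. H. van Zanten. Empirical Bayes scaling of Gaussian priors in the white noise model. \emph{Electron. J. Stat.}, 7:991--1018, 2013.

\bibitem[Szab\'o et al.(2025)]{szabo2025}
B. Szab\'o, A. Hadji and A. W. van der Vaart. Adaptation using spatially distributed Gaussian processes. arXiv:2312.14130, 2025.

\bibitem[Tsybakov(2009)]{tsybakov2009}
A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[van der Vaart and van Zanten(2009)]{vdv2009}
A. W. van der Vaart and J. H. van Zanten. Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. \emph{Ann. Statist.}, 37:2655--2675, 2009.

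\end{thebibliography}
\end{document}
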